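\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cp}{\mathbb{C}P^1}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tg}[1]{\tilde g^{(#1)}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}

\title{On the Classification of All Flexible Kokotsakis Polyhedra\\ with a Quadrangular Base, and Stachel's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mechanisms made of rigid quadrilateral panels are assembled from $3\times3$ meshes, also called Kokotsakis polyhedra with a quadrangular base. The flexible ones are classified when the faces are planar. For skew faces, the known results omit the meshes that combine deltoidal and irreducible vertices, and they leave the quartic class undetermined. We classify all flexible $3\times 3$ meshes, with no planarity or non-singularity hypothesis. Every motion in which all four hinges turn has one of six explicit normal forms, and two further forms complete the list over the complex numbers. As a consequence, Stachel's reducibility conjecture, which is true for planar faces, is false for skew faces. We find all physical counterexamples. They form a four-parameter family and move along Humbert curves of genus five.
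\end{abstract}

{\small\textbf{\textit{Keywords:}} Field extension, flexible meshes, Humbert curve, Kokotsakis polyhedron, spherical linkage, Stachel's conjecture.}

\section{Introduction}

Deployable roofs, folded metamaterials and rigid origami are often built from rigid quadrilateral panels hinged along their edges. The smallest piece of such a surface that is generically rigid is a $3\times3$ mesh. The problem of finding the flexible ones goes back to Kokotsakis \cite{Kok} and Sauer \cite{Sauer}.

For planar faces, Stachel \cite{Sta} studied the problem through resultants of Bricard's equations \cite{Bri}. He conjectured that flexibility forces one of two resultants to be reducible. Izmestiev \cite{Izm} classified the flexible meshes with planar faces, and Erofeev and Ivanov \cite{EI} proved the conjecture by examining the one type that his list left in doubt. Closed-form motions for his equimodular elliptic type were recently given in \cite{NRKM}.

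For skew faces, the first non-trivial examples are due to Nawratil \cite{Naw}. Aikyn et al.\ \cite{Aik} then treated the orthodiagonal involutive type. Liu, Ouyang and Michels \cite{LOM} divided the \emph{non-singular} flexible meshes, those without (anti)deltoids, into eleven classes according to a common factor of two resultants. Their quartic class \textbf{Q} is described only by the condition that two irreducible resultants be proportional, and they leave open whether Stachel's conjecture holds for skew faces. Liu \cite{Liu} classified the meshes in which all four Bricard equations are reducible, as well as the motions with a constant angle.

To our knowledge, two problems remained. One is to classify the meshes that combine (anti)deltoids with irreducible vertices. The other is to determine the class \textbf{Q} and decide Stachel's conjecture. We solve both.

\subsection{Main approach and contributions}

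A mesh determines four forms $\tg{i}(x_i,x_{i+1})$ of bidegree $(2,2)$, where the $x_i$ are tangents of half dihedral angles and indices are taken modulo $4$. Let $Z(M)\subset(\cp)^4$ be their common zero set. As in \cite{LOM}, the mesh is \textbf{flexible} if $Z(M)$ is infinite. A \textbf{flexion} is an irreducible curve in $Z(M)$. It is \textbf{real} if it has infinitely many real points. Physical motions correspond to real flexions.

\begin{definition}\label{forms}
Let $W\subset(\cp)^4$ be an irreducible curve with no constant coordinate. It belongs to a class below if it has the stated form after a cyclic shift of the indices and a M\"obius transformation of each coordinate. The $u_j$ denote rational functions of degree $1$ or $2$.
\begin{description}
\item[LC] (linear compound). $x_3=x_1$, and each of the pairs $(x_1,x_2)$, $(x_1,x_4)$ satisfies a nonzero equation of bidegree at most $(2,2)$.
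\item[OD] (orthodiagonal). $u_1(x_1)=u_2(x_2)=u_3(x_3)=u_4(x_4)$.
\item[EM] (equimodular). $x_j=u_j(t)$ for all $j$, or $x_j=\wp(t+t_j)$ for all $j$ with one Weierstrass function $\wp$.
\item[MX] (mixed). $u_1(x_1)=u_3(x_3)=u_4(x_4)$, and $x_2$ is a function of degree $1$ or $2$ on the curve traced by $(x_1,x_3)$.
\item[IS] (isogenous). $x_2=x_1^2$, $x_3=x_4^2$, and a nonzero equation $Ax_1^2x_4^2+Bx_1^2+Cx_4^2+Dx_1x_4+E=0$ holds.
\item[HB] (Humbert). $x_j=w_j+w_{j+1}$, where $w_j^2=T-t_j$ and $t_1,\dots,t_4$ are distinct constants.
\item[TR] (triangular). $(x_1,x_2,x_3,x_4)=(\xi_1/\eta_2,\ \xi_1/\eta_1,\ \xi_2/\eta_1,\ \xi_2/\eta_2)$, where
\[
\xi_1^2+\xi_1\xi_2+\xi_2^2=\eta_1^2+\eta_1\eta_2+\eta_2^2,\qquad
\xi_1\xi_2(\xi_1+\xi_2)=\kappa\,\eta_1\eta_2(\eta_1+\eta_2),\qquad \kappa\neq0,\pm1.
\]
\item[HY] (hyperelliptic). $(x_1,x_2,x_3,x_4)=(t+\ii/t,\ t+1/t,\ y+t^2+t^{-2},\ y+t^2-t^{-2})$, where $y^2=t^4+t^{-4}-2c$ and $c\neq\pm1$.
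\end{description}
The irreducible equation $P_i(x_i,x_{i+1})=0$ that holds on $W$ is its $i$-th \textbf{branch}.
\end{definition}

In every class all four branches have bidegree at most $(2,2)$; see Section \ref{suff}. So the parameters in Definition \ref{forms} are free, and no closure condition remains to be solved.

We also need the degenerate class \textbf{CO} (constant). A mesh belongs to it if some, but not all, of the variables can be given constant values so that every $\tg{i}$ involving one of them vanishes identically.

\begin{theorem}[Main Theorem]\label{main}
Consider any $3\times3$ mesh, singular or not, with planar or skew faces.
\begin{itemize}
\item[(a)] The mesh is flexible if and only if it is of class \textbf{CO}, or there is a curve in Definition \ref{forms} whose branches $P_i$ divide $\tg{i}$ for $i=1,\dots,4$.
\item[(b)] Every flexion with no constant coordinate belongs to one of the eight classes of Definition \ref{forms}. If it is real, it belongs to one of the first six.
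\end{itemize}
\end{theorem}

Proposition \ref{realize} recovers all meshes that have a given real normal form. Our second result concerns the forms
\begin{equation}\label{resultants}
\Res(\tg1,\tg2;x_2),\qquad \Res(\tg2,\tg3;x_3),
\end{equation}
which have bidegree $(4,4)$. Stachel's conjecture says that in a flexible mesh they are never both irreducible.

\begin{theorem}\label{stachel}
Stachel's conjecture is false for skew faces. The meshes that have a real flexion and for which both resultants (\ref{resultants}) are irreducible are exactly those whose angles lie in the four-parameter family of Theorem \ref{real}. In each of them the central face is a rectangle, two opposite side faces are planar, and the other two are twisted by a right angle.
\end{theorem}

The use of field extensions comes from \cite{LOM}. The use of branched covers, the notion of an involutive coupling, and the names of the first three classes come from \cite{Izm}. The class \textbf{MX} extends \textbf{PQ + IQ} of \cite{LOM}, and \textbf{CO} is treated in \cite{Liu}.

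The new step is to study the function field of the whole flexion instead of comparing its two halves. In the hardest case this field carries four involutions, and their action on holomorphic differentials determines the curve. Curves of genus four and five with several bielliptic involutions are classical (see \cite{HR,Sch} and the references there), but we do not use their classification.

\subsection{Organization of the paper}

Section \ref{setup} fixes the notation. Section \ref{first} finds the first five classes and isolates the remaining, doubly quartic, flexions. These are classified in Section \ref{quartic}, and the real ones in Section \ref{realsec}. Section \ref{back} proves the two theorems above and returns to meshes in $\rr^3$. Two computational proofs are placed in Appendix \ref{tech}.

\section{Basic setup}\label{setup}

\subsection{From $\rr^3$ to the sphere}

We use the notation of \cite{LOM}. The $i$-th vertex of the central face gives a spherical quadrilateral $Q_i$, called a quad. Its arcs are supplementary to the face angles: $\lambda_i$ comes from the central face, $\gamma_i,\delta_i$ from the side faces, and $\mu_i$ from the corner face. Our only assumption is that all arcs lie in $(0,\pi)$.

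The angles $\alpha_i,\beta_i$ of $Q_i$ at the ends of $\lambda_i$ vary with the hinges $i$ and $i+1$, and
\[
\beta_i=\alpha_{i+1}+\theta_i .
\]
The constant \textbf{twist} $\theta_i=\tau_i+\zeta_i$ is the sum of a contribution $\tau_i$ of the central face and a contribution $\zeta_i$ of the side face. It is a multiple of $\pi$ when these two faces are planar.

Dropping the index, Bricard's equation is
\begin{multline}\label{trig}
\cos\mu=\cos\lambda\cos\gamma\cos\delta+\sin\lambda\sin\gamma\cos\delta\cos\alpha+\sin\lambda\cos\gamma\sin\delta\cos\beta\\
+\sin\gamma\sin\delta\,(\sin\alpha\sin\beta-\cos\lambda\cos\alpha\cos\beta).
\end{multline}
Its right side is the scalar product of two unit vectors that turn about axes at angle $\lambda$. With $x=\tan\frac\alpha2$ and $y=\tan\frac\beta2$ it becomes
\begin{equation}\label{poly}
g(x,y)=ax^2y^2+bx^2+cy^2+xy+e=0 .
\end{equation}
By \cite[Section 2]{LOM}, the real coefficients satisfy
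\begin{gather}
b+c-a-e=\cos\lambda,\quad b+e-a-c=\sin\lambda\cot\gamma,\quad c+e-a-b=\sin\lambda\cot\delta,\label{angles}\\
(1-4ae-4bc)^2>64abce.\label{ineq}
\end{gather}
Substituting $\beta_i=\alpha_{i+1}+\theta_i$ turns $g^{(i)}(x_i,y_i)$ into $\tg{i}(x_i,x_{i+1})$. We always regard these polynomials as forms of bidegree $(2,2)$ on $\cp\times\cp$. Thus (anti)deltoids and (anti)isograms both count as reducible.

An irreducible curve $g=0$ has two \textbf{folds}: the involution that fixes $x$ and the one that fixes $y$. It also has the \textbf{symmetry} $(x,y)\mapsto(-x,-y)$. Let
\[
\Delta(x)=-4abx^4+(1-4ae-4bc)x^2-4ce
\]
be the discriminant of $g$ with respect to $y$.

\begin{lemma}\label{quad}
The following statements hold, also with $x$ and $y$ exchanged.
\begin{itemize}
\item[(a)] $g$ is irreducible if and only if at most one of $a,b,c,e$ vanishes. An irreducible factor of bidegree $(1,1)$ has the form $y-kx$ or $xy-k$.
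\item[(b)] If $abce\ne0$, the curve is smooth of genus one, and its symmetry has no fixed point. The roots of $\Delta$ are four distinct points other than $0,\infty$.
\item[(c)] If exactly one coefficient vanishes, the curve is rational and its folds do not commute. If their product has order four, the curve has only one real point.
\item[(d)] If $\Delta$ has four distinct real roots, then it is negative at $0$ and at $\infty$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{tech}.

The symmetries of $Q_{j-1}$ and $Q_j$ act on the $x_j$-line as $\beta_{j-1}\mapsto-\beta_{j-1}$ and $\alpha_j\mapsto-\alpha_j$. We call these the two \textbf{reflections} at hinge $j$. They are reflections of one circle. Hence \emph{their fixed points are real, and the two pairs of fixed points coincide or separate each other}. Their product is the rotation by $\pm2\theta_{j-1}$.

\subsection{From the sphere to function fields}

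In Sections \ref{first}--\ref{realsec}, $W$ is a flexion with no constant coordinate, which we identify with its smooth model. Put
\[
L=\cc(x_1,x_2,x_3,x_4),\qquad K_j=\cc(x_j),\qquad E_i=K_iK_{i+1}.
\]
The branch $P_i$ divides $\tg{i}$. So $E_i$ has genus at most one, and it has degree at most $2$ over both $K_i$ and $K_{i+1}$. If both degrees are $2$, then $P_i$ is the whole form $\tg{i}$ and Lemma \ref{quad} applies to it.

\begin{definition}
$W$ is \textbf{doubly quartic} if $K_1K_3=K_2K_4=L$ and $[L:K_j]=4$ for all $j$.
\end{definition}

\section{Classification of the flexions}\label{first}

\subsection{Section outline and classification theorem}

\begin{theorem}\label{five}
$W$ is doubly quartic or belongs to one of the classes \textbf{LC}, \textbf{OD}, \textbf{EM}, \textbf{MX}, \textbf{IS}.
\end{theorem}

If $K_1=K_3$ or $K_2=K_4$, then $W$ is of class \textbf{LC}. We therefore assume $K_1\neq K_3$ and $K_2\ne K_4$. Call hinge $j$ \textbf{involutive} if $x_j\notin K_{j-1}K_{j+1}$. The proof splits according to whether such a hinge exists.

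\subsection{Case-by-case study}

\subsubsection{Some hinge is involutive}

The next lemma is a form of the analysis of involutive couplings in \cite{Izm,LOM} that also covers deltoids.

\begin{lemma}\label{invol}
If hinge $4$ is involutive, then $K_1\cap K_3=\cc(u)$, where $u$ is a rational function of degree $1$ or $2$ of each of $x_1,x_3,x_4$.
\end{lemma}

\begin{proof}
The element $x_4$ has degree $2$ over each of $K_1$, $K_3$ and $K_1K_3$. So it has the same minimal polynomial $X^2+\sigma X+\rho$ over all three, and $\sigma,\rho\in K_1\cap K_3$. The ratio $(1:\sigma:\rho)$ is given by polynomials of degree at most $2$ in $x_1$, and also by such polynomials in $x_3$.

If $1,\sigma,\rho$ were linearly independent over $\cc$, each triple would span all quadratics. Then $K_1=\cc(\sigma,\rho)=K_3$, which is excluded. So they are dependent. Since $x_4$ is not constant, one of $\sigma,\rho$ is non-constant. Call it $u$; the other is an affine function of $u$.

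The degree of $u$ in $x_1$ and in $x_3$ is at most $2$. The equation $x_4^2+\sigma x_4+\rho=0$ is linear in $u$, so the same holds for $x_4$. Finally, if $K_1\cap K_3$ were larger than $\cc(u)$, it would equal both $K_1$ and $K_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five} in this case]
Shift the indices so that hinge $4$ is involutive, and take $u$ from Lemma \ref{invol}. The field $F=K_1K_3$ has degree at most $2$ over both $K_1$ and $K_3$.

If hinge $2$ is also involutive, the lemma shows that $\cc(u)$ has index at most $2$ in $K_2$. Then $W$ is of class \textbf{OD}. Otherwise $x_2\in F$, and if $[F:K_2]\le2$, then $W$ is of class \textbf{MX}.

Suppose that $x_2\in F$ and $[F:K_2]>2$. Then $E_1$ and $E_2$ are proper subfields of $F$, so $E_1=K_1$ and $E_2=K_3$. Hence $K_2\subset\cc(u)$. Also $\cc(u)\ne K_1$, because otherwise $K_3=F$. Since $[K_1:K_2]\le2$, we get $K_2=\cc(u)$, and $W$ is of class \textbf{OD}.
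\end{proof}

\subsubsection{No hinge is involutive}

Now $K_1K_3=K_2K_4=L$. So $L=E_i(x_{i+2})$ has degree at most $2$ over $E_i$. Let $s_i$ generate the Galois group of $L/E_i$, with $s_i=1$ if $E_i=L$.

\begin{lemma}\label{klein}
Assume $K_1K_3=K_2K_4=L$. The non-trivial $s_i$ are pairwise distinct. If $s_{j-1}=1$ or $s_j=1$, then $[L:K_j]\le2$. Otherwise $L/K_j$ is Galois, and its group is the Klein four-group $\langle s_{j-1},s_j\rangle$.
\end{lemma}

\begin{proof}
Any two of the $E_i$ generate $L$, which gives the first claim. The second holds because then $L$ equals $E_{j-1}$ or $E_j$. In the last case $E_{j-1}$ and $E_j$ are distinct subfields of index $2$, so neither contains the other. Thus they are distinct quadratic extensions of $K_j$ with compositum $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five} in this case]
Up to a cyclic shift there are four possibilities.

\emph{No two consecutive $s_i$ are non-trivial.} Then all $x_j$ have degree at most $2$ on $W$. Some $E_i$ equals $L$, so $W$ has genus $0$ or $1$. On a curve of genus one, every function of degree $2$ is a M\"obius transform of some $\wp(t+t_j)$. Hence $W$ is of class \textbf{EM}.

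\emph{Exactly $s_3,s_4$ are non-trivial.} Then $[L:K_j]\le2$ for $j=1,2,3$, so $E_3=K_3$ and $E_4=K_1$. Thus $x_4$ is a function of degree $2$ of $x_1$, and also of $x_3$. As $x_2$ has degree at most $2$ on $L=K_1K_3$, the flexion is of class \textbf{MX} with $u_4(x_4)=x_4$.

\emph{Exactly $s_1,s_2,s_3$ are non-trivial.} Then $E_1=K_1$, $E_3=K_4$ and $E_4=L$, and both $P_2$ and $P_4$ have bidegree $(2,2)$. The involution $s_2$ commutes with $s_1$ and $s_3$. So it acts on $K_1$ and $K_4$, with fixed fields $K_2$ and $K_3$. Choose coordinates in which
\[
s_2(x_1,x_4)=(-x_1,-x_4),\qquad x_2=x_1^2,\qquad x_3=x_4^2 .
\]
Then $P_4$ is even or odd. If it is even, $W$ is of class \textbf{IS}.

If it is odd, then $P_4=x_1(Ax_4^2+B)+x_4(Cx_1^2+D)$ with $ABCD\neq0$, and
\[
P_2=x_2(Ax_3+B)^2-x_3(Cx_2+D)^2 .
\]
This curve is singular at $(-D/C,-B/A)$. Its folds are induced by $s_1:x_4\mapsto B/(Ax_4)$ and $s_3:x_1\mapsto D/(Cx_1)$, which commute. This contradicts Lemma \ref{quad}(b),(c).

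\emph{All $s_i$ are non-trivial.} Then $W$ is doubly quartic by Lemma \ref{klein}.
\end{proof}

\section{Doubly quartic type}\label{quartic}

\subsection{Section outline and classification theorem}

\begin{theorem}\label{dq}
A doubly quartic flexion has genus $3$, $4$ or $5$. It is of class \textbf{HY}, \textbf{TR} or \textbf{HB}, respectively.
\end{theorem}

By Lemma \ref{klein}, $W$ has four distinct involutions $s_i$, and consecutive ones commute. The field $E_i$ is fixed by $s_i$, and $K_j$ is the fixed field of $\langle s_{j-1},s_j\rangle$. Every branch has bidegree $(2,2)$, and the folds of $P_i$ are induced by $s_{i-1}$ and $s_{i+1}$.

Let $\gen$ be the genus of $W$. The extension $L/E_i$ is obtained from $E_{i+1}/K_{i+1}$ by a quadratic base change, and the latter has at most four branch points. So $s_i$ has at most eight fixed points. By the Riemann--Hurwitz formula,
\begin{equation}\label{fix}
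8\ \ge\ |\Fix(s_i)|=\begin{cases}2\gen+2&\text{if $E_i$ is rational},\\ 2\gen-2&\text{if $E_i$ has genus one}.\end{cases}
\end{equation}

We use the following standard facts about a curve of genus at least two. Its automorphism group is finite and acts faithfully on the holomorphic differentials. Point stabilizers are cyclic, so distinct involutions have no common fixed point. An involution with rational quotient is unique and central.

\subsection{Case-by-case study}

\subsubsection{Genus at most one}

Suppose $\gen=0$, and represent involutions by traceless $2\times2$ matrices. Two distinct involutions commute exactly when they are orthogonal for the trace form. Both $s_1$ and $s_3$ are orthogonal to the independent elements $s_2,s_4$ of a three-dimensional space. So $s_1=s_3$, a contradiction.

Suppose $\gen=1$. Since $K_2$ is rational, $s_1$ and $s_2$ are not both translations. After a shift of indices, $s_1$ is $z\mapsto-z$, so $E_1$ is rational. The involutions that commute with $s_1$ have the form $z\mapsto\pm z+z_0$ with $2z_0=0$, and they commute with each other. So the folds of $P_1$ commute, against Lemma \ref{quad}(c).

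Hence $\gen\ge2$.

\subsubsection{Some $E_i$ is rational}\label{hyper}

Say $E_1=\cc(t)$. Then $s_1$ is the hyperelliptic involution, the other $E_i$ have genus one, and $\gen\le3$ by (\ref{fix}). Let $\bar s_j$ be the involution of the $t$-line induced by $s_j$, for $j=2,3,4$. None of them fixes a branch point of $W$ over the $t$-line.

By Lemma \ref{quad}(c), $\bar s_2$ and $\bar s_4$ do not commute. Since $\bar s_3$ commutes with both, it differs from both. So $\langle s_1,s_2,s_3\rangle$ is elementary abelian of order $8$, and $\langle s_1,s_2\rangle$ acts freely on the $2\gen-2$ fixed points of $s_3$. Therefore $\gen=3$.

Choose $t$ so that
\[
\bar s_3(t)=-t,\qquad \bar s_2(t)=1/t,\qquad \bar s_4(t)=\zeta/t,\qquad \zeta\ne\pm1 .
\]
The dihedral group $\langle\bar s_2,\bar s_4\rangle$ has order greater than $4$, and it acts freely on the eight branch points. Indeed, its reflections are conjugate to $\bar s_2$ or $\bar s_4$, and its non-trivial rotations fix only the fixed points $0,\infty$ of $\bar s_3$. So its order is $8$, and the branch points form one orbit. Replacing $t$ by $1/t$ if necessary, we get $\zeta=\ii$ and
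\[
W:\quad y^2=t^4+t^{-4}-2c,\qquad c\neq\pm1 .
\]
We may take $x_1=t+\ii/t$ and $x_2=t+1/t$.

Each $s_j$ sends $y$ to $\pm y$. The involution $s_3$ has a fixed point over $t=0$ or $t=\infty$, where $t^{2}y$ or $t^{-2}y$, respectively, is finite and nonzero. So $s_3$ fixes $y$.

Put $\phi=t^2+t^{-2}$ and $\psi=t^2-t^{-2}$. If $s_2y=-y$, then $K_3$ contains $\phi$ and $y\psi$, where
\[
(y\psi)^2=(\phi^2-2-2c)(\phi^2-4).
\]
This is a curve of genus one, whereas $K_3$ is rational. So $s_2y=y$ and $K_3=\cc(y,\phi)=\cc(y+\phi)$. In the same way, $(y\phi)^2=(\psi^2+2-2c)(\psi^2+4)$ shows that $s_4y=y$ and $K_4=\cc(y+\psi)$. Thus $W$ is of class \textbf{HY}.

\subsubsection{All $E_i$ have genus one}\label{diff}

Here $\gen\le5$ by (\ref{fix}). Put $G_1=\langle s_1,s_3\rangle$, $G_2=\langle s_2,s_4\rangle$ and $G=G_1G_2$. The groups $G_1,G_2$ are dihedral of order at least $4$, and they commute with each other. Let $\Omega$ be the space of holomorphic differentials on $W$, with a $G$-invariant Hermitian product.

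The $s_i$-invariant part of $\Omega$ is spanned by the pull-back $\omega_i$ of a nonzero holomorphic differential of $E_i$. So $s_i=-1$ on $\omega_i^\perp$. The zeros of $\omega_i$ are the fixed points of $s_i$, so no two of the $\omega_i$ are proportional. A fold has a rational quotient, so $s_{i\pm1}\omega_i=-\omega_i$, and hence $\omega_i\perp\omega_{i\pm1}$. We obtain an orthogonal decomposition
\[
\Omega=\Omega_1\oplus\Omega_2\oplus\Omega_0,\qquad \Omega_1=\langle\omega_1,\omega_3\rangle,\quad \Omega_2=\langle\omega_2,\omega_4\rangle .
\]
The involutions $s_1,s_3$ act as reflections on the plane $\Omega_1$ and as $-1$ on $\Omega_2\oplus\Omega_0$. The involutions $s_2,s_4$ act likewise, with $\Omega_1$ and $\Omega_2$ exchanged. In particular $\gen\in\{4,5\}$.

\begin{lemma}\label{orders}
$G=G_1\times G_2$, and $(\gen-3)|G_k|\le2\gen-2$ for $k=1,2$.
\end{lemma}

\begin{proof}
Let $h\in G_1\cap G_2$. As an element of $G_2$, it acts on $\Omega_1$ as $\pm1$, so with determinant $1$. Hence it is a word of even length in $s_1,s_3$, and it is trivial on $\Omega_2\oplus\Omega_0$. By symmetry it is trivial on $\Omega_1$. So $h=1$.

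Ratios of differentials in $\Omega_1\oplus\Omega_0$ are $G_2$-invariant. So the map $W\to\mathbb{C}P^{\gen-3}$ defined by this space factors through $W/G_2$. Its image spans $\mathbb{C}P^{\gen-3}$ and therefore has degree at least $\gen-3$. A differential has $2\gen-2$ zeros, which gives the inequality for $G_2$. The proof for $G_1$ is the same.
\end{proof}

We will repeatedly use two degree bounds. A ratio of holomorphic $k$-differentials has degree at most $k(2\gen-2)$. A non-constant $G$-invariant function has degree divisible by $|G|$.

\emph{Genus five.} Lemma \ref{orders} gives $|G_1|=|G_2|=4$. So $G$ is elementary abelian of order $16$, and $s_i\omega_j=-\omega_j$ for $i\neq j$. Let $\omega_0$ span $\Omega_0$, and put $w_j=\omega_{j+1}/\omega_0$. This function is negated by $s_{j+1}$ and fixed by the other three involutions.

The function $w_j^2$ is $G$-invariant, non-constant and of degree at most $16$. So it generates the fixed field of $G$, and its polar divisor is twice the divisor of $\omega_0$. The four functions $w_j^2$ are therefore affine functions of one another. After scaling, $w_j^2=T-t_j$. The $t_j$ are distinct, because no two $\omega_j$ are proportional.

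The fields $\cc(w_j,w_{j+1})\subset K_j$ both have degree $4$ over $\cc(T)$. So $K_j=\cc(w_j,w_{j+1})=\cc(w_j+w_{j+1})$, and $W$ is of class \textbf{HB}.

\emph{Genus four.} Now $|G_k|\in\{4,6\}$ and $|G|\geq16$. If $|G_1|=4$, then $\omega_1^2/\omega_3^2$ is $G$-invariant, non-constant and of degree at most $12$, which is impossible. The same applies to $G_2$. So $G\cong S_3\times S_3$ and $|G|=36$.

The operators $-s_1,-s_3$ generate the reflection representation of $S_3$ on $\Omega_1$, and they are trivial on $\Omega_2$. So they permute three differentials $\xi_1,\xi_2,\xi_3$ that span $\Omega_1$ and have sum zero, with $-s_1$ fixing $\xi_1$ and $-s_3$ fixing $\xi_2$. Choose $\eta_1,\eta_2,\eta_3\in\Omega_2$ in the same way, with $-s_2$ fixing $\eta_1$ and $-s_4$ fixing $\eta_2$. The functions
\[
\frac{\xi_1^2+\xi_1\xi_2+\xi_2^2}{\eta_1^2+\eta_1\eta_2+\eta_2^2},\qquad
\frac{\xi_1\xi_2\xi_3}{\eta_1\eta_2\eta_3}
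\]
are $G$-invariant and have degree at most $18$. So they are nonzero constants. Scale the $\xi_j$ so that the first is $1$, and call the second $\kappa$. If $\kappa=\pm1$, then the $\xi_j$ and the $\pm\eta_j$ are the roots of one cubic, which contradicts $\Omega_1\cap\Omega_2=0$.

The non-constant functions $\xi_1/\eta_2,\ \xi_1/\eta_1,\ \xi_2/\eta_1,\ \xi_2/\eta_2$ lie in $K_1,K_2,K_3,K_4$, respectively. Their degrees are at most $6$ and divisible by $4$, so they generate these fields. Thus $W$ is of class \textbf{TR}. This completes the proof of Theorem \ref{dq}. \qed

For later use we record the branches in class \textbf{TR}. Each $\eta_k$ is a root of the cubic
\[
X^3-(\xi_1^2+\xi_1\xi_2+\xi_2^2)X+\kappa^{-1}\xi_1\xi_2(\xi_1+\xi_2).
\]
Dividing by $\eta_k^3$, and then exchanging the roles of $\xi$ and $\eta$, gives
\begin{equation}\label{fh}
\begin{aligned}
P_2(x,y)=P_4(x,y)&=xy(x+y)-\kappa(x^2+xy+y^2-1),\\
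P_1(x,y)=P_3(x,y)&=x^2y^2-(x^2+xy+y^2)+\kappa(x+y).
\end{aligned}
\end{equation}

\section{Real flexions of doubly quartic type}\label{realsec}

\subsection{Section outline and classification theorem}

Consider a mesh with
\begin{equation}\label{right}
\lambda_1=\lambda_2=\lambda_3=\lambda_4=\delta_1=\gamma_2=\delta_3=\gamma_4=\tfrac\pi2,\qquad
\theta_1,\theta_3\in\{0,\pi\},\qquad \theta_2,\theta_4\in\{\pm\tfrac\pi2\}.
\end{equation}
Its equations (\ref{trig}) read
\begin{equation}\label{system}
\begin{aligned}
\sin\alpha_1\sin\alpha_2&=p_1-q_1\cos\alpha_2,&\qquad \cos\alpha_3\sin\alpha_2&=p_2-q_2\cos\alpha_2,\\
\sin\alpha_3\sin\alpha_4&=p_3-q_3\cos\alpha_4,&\qquad \cos\alpha_1\sin\alpha_4&=p_4-q_4\cos\alpha_4,
\end{aligned}
\end{equation}
where
\[
(p_i,q_i)=\Big(\frac{\cos\theta_i\cos\mu_i}{\sin\gamma_i},\ \cot\gamma_i\Big)\ \ (i=1,3),\qquad
(p_i,q_i)=\sin\theta_i\,\Big(\frac{\cos\mu_i}{\sin\delta_i},\ \cot\delta_i\Big)\ \ (i=2,4).
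\]
Put $m_i=p_i^2-q_i^2$. A real pair $(p_i,q_i)$ comes from arcs in $(0,\pi)$ exactly when $m_i<1$.

\begin{theorem}\label{real}
A mesh has a real doubly quartic flexion if and only if, after a cyclic shift of the indices, (\ref{right}) holds and there is a real $k\neq0$ such that
\begin{equation}\label{closure}
(p_2,q_2)=k(q_1,p_1),\qquad (p_3,q_3)=\pm k(q_4,p_4),\qquad m_1+m_4=1-k^{-2},\qquad m_1m_4\ne0 .
\end{equation}
The four parameters $p_1,q_1,p_4,q_4$ can be chosen freely subject to
\[
m_1<1,\qquad m_4<1,\qquad m_1+m_4<1,\qquad m_1m_4\ne0 .
\]
The flexion is of class \textbf{HB}. For $\max(0,m_1)<T<\min(1,1-m_4)$ it is given by
\begin{equation}\label{motion}
\begin{gathered}
\sin^2\alpha_1=T,\qquad \cos^2\alpha_3=k^2(T-m_1),\\
\tan\frac{\alpha_2}2=\frac{\sin\alpha_1+k^{-1}\cos\alpha_3}{p_1+q_1},\qquad
\tan\frac{\alpha_4}2=\frac{\cos\alpha_1\pm k^{-1}\sin\alpha_3}{p_4+q_4}.
\end{gathered}
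\end{equation}
\end{theorem}

We first prove necessity, going through the three cases of Theorem \ref{dq}. Let $W$ be real and doubly quartic. Complex conjugation preserves $W$ and each $E_i$, so every $s_i$ is defined over $\rr$. Hence so are the subspaces of $\Omega$ used in Section \ref{diff}.

\subsection{Case-by-case study}

\subsubsection{Genus three}

The folds of $P_1$ are $t\mapsto1/t$ and $t\mapsto\ii/t$, and their product has order four. By Lemma \ref{quad}(c), the curve $P_1=0$ has only one real point. So this case does not occur.

\subsubsection{Genus four}

The differentials $\xi_1,\eta_1$ span eigenlines of real involutions on real subspaces. So they can be taken real, and then all $\xi_j,\eta_j$ are real. The form $\xi_1^2+\xi_1\xi_2+\xi_2^2$ is positive definite and $W$ has infinitely many real points, so the scaling in Section \ref{diff} is real. Thus $\kappa$ and the coordinates of the normal form are real.

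Negating the $\xi_j$ changes the sign of $\kappa$. Shifting the indices by one exchanges $\xi$ with $\eta$ and inverts $\kappa$. We may therefore assume $0<\kappa<1$.

By (\ref{fh}), the discriminants of $P_1$ and $P_2$ on the $x_2$-line are
\[
\Delta_1=(x-\kappa)(4x^3-3x-\kappa),\qquad \Delta_2=(x-\kappa)(x^3+3\kappa x^2-4\kappa).
\]
By Lemma \ref{quad}(b), each reflection at hinge $2$ permutes the roots of its own discriminant and fixes none of them.

The cubic in $\Delta_1$ has two negative roots and one root $p\in(\kappa,1)$. So $\Delta_1$ is negative exactly between the two negative roots and on $(\kappa,p)$. By Lemma \ref{quad}(d), the reflection of $Q_1$ has its fixed points in these intervals. It therefore exchanges $\kappa$ with $p$, and the negative roots with each other.

The cubic in $\Delta_2$ is negative at both critical points $0$ and $-2\kappa$, and positive at $1$. So it has a single real root $r$, and $0<r<1$. The reflection of $Q_2$ is real, so it exchanges $\kappa$ with $r$, and the non-real roots with each other.

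By Vieta's formulas, the two reflections $x\mapsto x'$ are therefore
\[
4p^2xx'-\kappa(x+x')-2\kappa p=0,\qquad 2xx'+r(x+x')-4\kappa/r=0 .
\]
Their fixed points are the roots of
\[
\Phi_1=x^2-\frac{\kappa}{2p^2}\,x-\frac{\kappa}{2p},\qquad \Phi_2=x^2+rx-\frac{2\kappa}{r}.
\]

\begin{lemma}\label{res}
We have $r<p$ and
\[
\Res(\Phi_1,\Phi_2)=\frac{\kappa^2\,(p-r)(2p+r)(4p-r)^2}{8p^4r^2}>0 .
\]
\end{lemma}

The proof is in Appendix \ref{tech}. The resultant is the product of the values of $\Phi_2$ at the two roots of $\Phi_1$. Since it is positive, the two pairs of fixed points neither coincide nor separate each other. This is impossible for the two reflections at a hinge. So this case does not occur either.

\subsubsection{Genus five}

Take all $\omega_j$ real. After a real scaling,
\[
w_j^2=\epsilon_j(T-t_j),\qquad \epsilon_j=\pm1,
\]
with $T$ and the $t_j$ real. The $x_j$-line is isomorphic over $\rr$ to the conic
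\[
\Gamma_j:\quad \epsilon_jw_j^2-\epsilon_{j+1}w_{j+1}^2=t_{j+1}-t_j .
\]

\emph{The symmetries of the quads.} The quad $Q_{n-1}$ has function field $\cc(w_{n-1},w_n,w_{n+1})$. The sign change of any one of these three variables has fixed points. So the sign changes of two variables are the three translations of order two. By Lemma \ref{quad}(b), the symmetry of the quad is one of them.

The sign changes of $w_{n-1}$ and of $w_{n+1}$ are the folds. If the symmetry were their product, one fold would be $(x,y)\mapsto(-x,y)$. Then (\ref{poly}) would give $xy=0$ on the whole curve, which is false. So the symmetry negates $w_n$ and $w_{n'}$, where $n'$ is one neighbour of $n$. Let $n''$ be the other neighbour.

On the conic with coordinates $(w_n,w_{n'})$, the symmetry acts as the point reflection in the centre. On the conic with coordinates $(w_n,w_{n''})$, it negates $w_n$. Both maps have real fixed points, so
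\begin{equation}\label{signs}
\epsilon_{n'}=\epsilon_n,\qquad \epsilon_{n''}(t_n-t_{n''})>0 .
\end{equation}
If all signs were equal, the second condition would fail for the index $n$ that minimizes $\epsilon_nt_n$. By the first condition, every index has a neighbour of its own sign. So after a shift of indices,
\[
\epsilon_2=\epsilon_3\neq\epsilon_4=\epsilon_1,
\]
and $n'$ is determined by $n$.

\emph{The twists.} On $\Gamma_2$, both reflections are the point reflection in the centre, and the same holds on $\Gamma_4$. Hence $\theta_1,\theta_3\in\{0,\pi\}$. On $\Gamma_1$, the reflection of $Q_1$ negates $w_2$, and that of $Q_4$ negates $w_1$. Their product has order two, so $\theta_4=\pm\pi/2$. In the same way $\theta_2=\pm\pi/2$.

\emph{The arcs.} On $\Gamma_1$ the sign change of $w_1$ is the reflection of $Q_4$, so it is $\alpha_1\mapsto\pi-\alpha_1$. It is also induced by the fold of $Q_1$ that fixes $\beta_1$. Subtract (\ref{trig}) at $\alpha_1$ and at $\pi-\alpha_1$. Since neither angle is constant, the coefficients of $\cos\alpha_1$ and of $\cos\alpha_1\cos\beta_1$ vanish. So $\lambda_1=\delta_1=\pi/2$. The same argument for the other three quads gives (\ref{right}), and hence (\ref{system}).

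\emph{The closure conditions.} For $x=\tan\frac\alpha2$ we have
\begin{equation}\label{jouk}
\frac{p-q\cos\alpha}{\sin\alpha}=\frac12\Big((p+q)x+\frac{p-q}{x}\Big).
\end{equation}
All branches have bidegree $(2,2)$, so all $m_i\neq0$. For $i=1,2$, the fold of $Q_i$ that moves $x_2$ acts as $x_2\mapsto l_i/x_2$, with $l_i=(p_i-q_i)/(p_i+q_i)$. These two maps are the sign changes of $w_3$ and $w_2$. Their product is the common reflection $x_2\mapsto-x_2$. So $l_2=-l_1$, which means $(p_2,q_2)=k(q_1,p_1)$ with $k\ne0$. In the same way $(p_3,q_3)=k'(q_4,p_4)$.

Now take $T=\sin^2\alpha_1$. By (\ref{system}) and (\ref{jouk}),
\begin{equation}\label{squares}
\cos^2\alpha_3=k^2(T-m_1),\qquad \sin^2\alpha_3=k'^2(1-T-m_4).
\end{equation}
The sum is $1$ and $T$ is not constant. Hence $k'=\pm k$ and $k^2(1-m_1-m_4)=1$. This is (\ref{closure}).

\subsubsection{Sufficiency}

Choose $p_1,q_1,p_4,q_4$ as in Theorem \ref{real}, and define the other parameters by (\ref{closure}). Since $k^{-2}=1-m_1-m_4$, the inequalities $m_4<1$ and $m_1<1$ give
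\[
m_2=-k^2m_1<1,\qquad m_3=-k^2m_4<1 .
\]
So all arcs lie in $(0,\pi)$. Conversely, every mesh satisfying (\ref{right}) and (\ref{closure}) has parameters in this range.

The interval for $T$ is non-empty, and by (\ref{squares}) it gives real angles $\alpha_1,\alpha_3$. By (\ref{jouk}), the formulas (\ref{motion}) then solve (\ref{system}).

The squares of $\cos\alpha_1,\sin\alpha_1,\cos\alpha_3,\sin\alpha_3$ are affine functions of $T$ with the four distinct zeros $1,\,0,\,m_1,\,1-m_4$. Scale these four functions to obtain $w_1,\dots,w_4$. They generate a field of degree $16$ over $\cc(T)$, and $K_j=\cc(w_j,w_{j+1})$. So the flexion is real, of class \textbf{HB}, and doubly quartic. This completes the proof of Theorem \ref{real}. \qed

\section{Back to the mesh}\label{back}

\subsection{Proofs of the main results}\label{suff}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Theorems \ref{five}, \ref{dq} and \ref{real}.

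For part (a), a flexible mesh has a flexion $W$. If no coordinate is constant on $W$, part (b) applies. Otherwise, substitute the constant values. Every $\tg{i}$ that involves one of them becomes zero, or a form in one variable with infinitely many roots. So it vanishes identically, and the mesh is of class \textbf{CO}.

Conversely, in class \textbf{CO} the remaining equations form open chains, which can be solved successively for any value of their first variable. If the branches of a curve divide the $\tg{i}$, that curve lies in $Z(M)$. In both cases $Z(M)$ is infinite.
\end{proof}

We also check that every normal form has branches of bidegree at most $(2,2)$. This is immediate for \textbf{LC}, \textbf{OD}, \textbf{EM} and \textbf{MX}. For \textbf{TR} see (\ref{fh}). In the other classes the following relations hold.
\begin{itemize}
\item \textbf{IS}: $(Ax_2x_3+Bx_2+Cx_3+E)^2=D^2x_2x_3$.
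\item \textbf{HB}: $x_i+(t_i-t_{i+1})/x_i=2w_{i+1}=x_{i+1}+(t_{i+2}-t_{i+1})/x_{i+1}$.
\item \textbf{HY}: the pairs $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$, $(x_4,x_1)$ satisfy, respectively, a relation between two functions of degree $2$ in $t$, and
\[
2x_2^2-4=x_3+\frac{2+2c}{x_3},\qquad x_3-\frac{2+2c}{x_3}=x_4+\frac{2-2c}{x_4},\qquad x_4-\frac{2-2c}{x_4}=2x_1^2-4\ii .
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{stachel}]
Suppose that both resultants (\ref{resultants}) are irreducible, and let $W$ be a flexion. The resultant is multiplicative, so $\tg1,\tg2,\tg3$ are irreducible. Hence no coordinate is constant on $W$.

The first resultant gives $[K_1K_3:K_1]=[K_1K_3:K_3]=4$. The fields $K_1K_2K_3$ and $K_1K_4K_3$ have degree at most $4$ over $K_1$, so $K_1K_3=L$. The second resultant gives the same for $K_2,K_4$. Thus $W$ is doubly quartic.

Conversely, on a doubly quartic flexion the pairs $(x_1,x_3)$ and $(x_2,x_4)$ trace irreducible curves of bidegree $(4,4)$. The forms $\tg{i}$ are irreducible, so the resultants are nonzero. They vanish on these curves, and therefore they are irreducible.

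Now apply Theorem \ref{real}. A closed quadrilateral in $\rr^3$ with four right angles is a planar rectangle, so the twists come from the side faces alone. Every linkage of Theorem \ref{real} is realized over a rectangle by giving the side faces these twists. Example \ref{counter} shows one in coordinates.
\end{proof}

\begin{remark}
A mesh with planar faces has no twist equal to $\pm\pi/2$. So Theorem \ref{stachel} gives a proof of the planar conjecture \cite{EI} for real flexions that does not use the classification in \cite{Izm}.
\end{remark}

\begin{remark}
In the class \textbf{Q} of \cite{LOM} we have $[K_1K_3:K_1]=4$, which excludes \textbf{OD} and \textbf{EM}. Non-singularity excludes \textbf{IS}. So a real flexion in class \textbf{Q} is of class \textbf{LC} or \textbf{MX}, or it is one of those in Theorem \ref{real}.
\end{remark}

\subsection{General construction of meshes}

Let $W$ be a curve from Definition \ref{forms}, written in coordinates in which it has infinitely many real points. Regard each real coordinate line as the boundary of the hyperbolic plane. A real M\"obius involution with real fixed points is then the reflection in a geodesic, its \textbf{axis}.

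A \textbf{mirror} of $P_i$ is a pair of such reflections, one for each variable, that preserves the curve $P_i=0$. In bidegree $(2,2)$ we also require $P_i$ to have the form (\ref{poly}), up to a factor, in coordinates where the two reflections are sign changes. The mirrors are as follows.
\begin{itemize}
\item In bidegree $(1,1)$, one reflection is arbitrary and determines the other. The branch becomes $y-kx$ or $xy-k$. It extends to a form (\ref{poly}) through a second factor of the same kind, possibly degenerate.
\item In bidegree $(2,1)$, and symmetrically $(1,2)$, take any reflection of the quadratic variable that commutes with the fold and differs from it. It induces the second reflection. The branch becomes $y^{\pm1}=k(x+l/x)$, which extends uniquely to a form (\ref{poly}).
\item In bidegree $(2,2)$ there are at most three mirrors to test. In genus one they are translations of order two. In the rational case the reflection must exchange the two branch points and fix the image of the node.
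\end{itemize}

\begin{proposition}\label{realize}
The spherical linkages that have $W$ as a flexion, up to real M\"obius transformations of the coordinates, are exactly those obtained as follows.
\begin{itemize}
\item[(1)] Choose a mirror of each $P_i$, so that the two axes at each hinge cross or coincide. Choose a common point $z_j$ of the two axes at hinge $j$.
\item[(2)] Choose real coordinates $x_j,y_{j-1}$ in which the reflections of $P_j$ and $P_{j-1}$, respectively, are sign changes, and which take the same value $\pm\ii$ at $z_j$.
\item[(3)] Extend $P_i(x_i,y_i)$ to a form (\ref{poly}), and require $|b_i+c_i-a_i-e_i|<1$.
\end{itemize}
Such a linkage comes from a mesh in $\rr^3$ if and only if there is a closed quadrilateral in $\rr^3$ with angles $\pi-\lambda_i$.
\end{proposition}

\begin{proof}
Given a linkage, the symmetry of $Q_i$ preserves its branch by Lemma \ref{quad}(a), so it is a mirror. Both axes at hinge $j$ pass through $x_j=\ii$. The inequality holds by (\ref{angles}).

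Conversely, the coordinates $x_j$ and $y_{j-1}$ differ by a real M\"obius transformation that fixes $\ii$. This is a rotation, and it defines $\theta_{j-1}$. By the inequality in (3), the equations (\ref{angles}) determine $\lambda_i,\gamma_i,\delta_i\in(0,\pi)$. So (\ref{trig}) holds with a real constant on its left side.

This constant is the scalar product of two unit vectors in infinitely many real positions. The vectors run on circles with non-parallel axes, so they are equal or opposite in only finitely many positions. The constant therefore lies in $(-1,1)$ and defines $\mu_i$.

Finally, a central face with the required angles fixes the $\tau_i$, and the side faces can be given the twists $\zeta_i=\theta_i-\tau_i$.
\end{proof}

\subsection{Examples}

\begin{example}[A counterexample to Stachel's conjecture]\label{counter}
Take a rectangle whose hinges $1,3$ are parallel to $(1,0,0)$ and whose hinges $2,4$ are parallel to $(0,1,0)$. For $j=2,4$, let both edges of the side face at hinge $j$ leave the rectangle in the direction $(\cos\alpha_j,0,\sin\alpha_j)$. For $j=1,3$, let the edges of the side face leave in the directions
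\[
(0,\cos\alpha_j,\sin\alpha_j)\ \text{ next to hinge $j+1$},\qquad
(\tfrac12,-\sin\alpha_j,\cos\alpha_j)\ \text{ next to hinge $j-1$}.
\]
Each side face turns rigidly about its hinge as $\alpha_j$ varies. The corner faces fix the scalar products of adjacent directions. We choose
\[
\sin\alpha_j\sin\alpha_{j+1}=\tfrac12,\qquad \tfrac12\cos\alpha_{j-1}+\cos\alpha_j\sin\alpha_{j-1}=0\qquad(j=1,3).
\]
This is (\ref{system}) and (\ref{closure}) with $(p_1,q_1,p_4,q_4)=(\frac12,0,0,\frac12)$ and $k=1$. The mesh moves according to
\[
\sin^2\alpha_1+\sin^2\alpha_3=\tfrac54,\qquad
\tan\tfrac{\alpha_2}{2}=2(\sin\alpha_1+\cos\alpha_3),\qquad
\tan\tfrac{\alpha_4}{2}=2(\cos\alpha_1+\sin\alpha_3).
\]
Its two irreducible resultants are the relations $\sin^2\alpha_1+\sin^2\alpha_3=\frac54$ and $\sin^{-2}\alpha_2+\sin^{-2}\alpha_4=5$, written in half-angle tangents.
\end{example}

\begin{example}[Class \textbf{IS}]
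Let all twists be zero, and take
\[
\sin\alpha_4\sin\alpha_1+\tfrac12\cos\alpha_4\cos\alpha_1=\tfrac23,\qquad x_2=\sin\alpha_1,\qquad x_3=\sin\alpha_4 .
\]
Then $(x_2x_3-\frac23)^2=\frac14(1-x_2^2)(1-x_3^2)$. The coefficients $(a_i,b_i,c_i,e_i)$ of the four quads are
\[
-(\tfrac12,0,\tfrac12,0),\qquad -(\tfrac9{16},\tfrac3{16},\tfrac3{16},\tfrac7{48}),\qquad -(\tfrac12,\tfrac12,0,0),\qquad -(\tfrac1{24},\tfrac7{24},\tfrac7{24},\tfrac1{24}).
\]
The flexion is real. It is of class \textbf{IS}, with $s_2(x_1,x_4)=(1/x_1,1/x_4)$.

Here $\cos\lambda_i=0,\frac13,0,-\frac12$. To get a central face, start from the planar kite with angles $90^\circ,120^\circ,90^\circ,60^\circ$. Lift the obtuse vertex perpendicularly to the plane until its angle is $\arccos(-\frac13)$. The other three angles do not change. The resulting mesh has two (anti)deltoids and two irreducible quads, so this flexion is covered by neither \cite{LOM} nor \cite{Liu}.
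\end{example}

\section{Conclusion and future work}

We have given normal forms for all flexions of $3\times3$ meshes with arbitrary faces, and a construction of all meshes with a given real normal form. Stachel's conjecture fails for skew faces, and its physical counterexamples form exactly one four-parameter family.

The classes overlap in special cases, and we have not separated them. The real parameter range is solved in closed form only for the doubly quartic flexions. In the other classes it is described by the conditions of Proposition \ref{realize}. We have not studied self-intersections. It is also open which classes, in particular \textbf{HB}, occur in larger flexible meshes.

\appendix
\section{Technical proofs}\label{tech}

\begin{proof}[Proof of Lemma \ref{quad}]
Parts (a) and (b) are known \cite{Izm,LOM}; we include the short argument. The substitutions $x\mapsto1/x$ and $y\mapsto1/y$ permute $a,b,c,e$ transitively. They preserve (\ref{ineq}) and $|b+c-a-e|$.

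(a) If $a=e=0$ or $b=c=0$, then $g$ is a product of two forms of type $Ax+By$ or of type $Axy+B$. If another pair of coefficients vanishes and the remaining two do not, then $g$ is a linear form in one variable times an irreducible form of bidegree $(1,2)$ or $(2,1)$.

Now let at most one coefficient vanish. A factor in $x$ alone would divide the coefficient $x$ of $y$. It would then vanish at $0$ or $\infty$ and force $c=e=0$ or $a=b=0$. The same holds for $y$. By (\ref{ineq}), $\Delta$ has distinct roots as a quadratic form in $x^2$. They are not $0$ and $\infty$ simultaneously, so $\Delta$ is not a square. Hence $g$ is irreducible.

(b) If $abce\neq0$, the two roots in $x^2$ are distinct, finite and nonzero. So $\Delta$ has four simple roots, and the curve is smooth of genus one. The fixed points of the symmetry on $\cp\times\cp$ are the four points with coordinates $0$ or $\infty$. The values of $g$ there are $a,b,c,e$.

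(c) We may assume $a=0$. The curve is the conic $bx^2+xy+cy^2+e=0$, together with its singular point $(\infty,\infty)$. The folds are the linear maps
\[
(x,y)\mapsto(-x-y/b,\ y),\qquad (x,y)\mapsto(x,\ -y-x/c).
\]
Their product has determinant $1$ and trace $1/(bc)-2$. If they commuted, the product would be $-1$, with trace $-2$. This is impossible.

If the product has order four, its trace is $0$, so $bc=\frac12$. Then $bx^2+xy+cy^2$ is definite and $|b+c|\geq\sqrt2$. Since $|b+c-e|<1$, the coefficient $e$ has the same sign as $b$. So $(\infty,\infty)$ is the only real point.

(d) Divide (\ref{trig}) by $\sin\gamma\sin\delta$ and write it as $U+V\cos\beta+\sin\alpha\sin\beta=0$, where $U,V$ are affine in $\cos\alpha$. Up to a positive factor, $\Delta$ equals $\sin^2\alpha+V^2-U^2$. This is a quadratic in $\cos\alpha$ with leading coefficient
\[
-1+\cos^2\lambda-\sin^2\lambda\cot^2\delta=-\frac{\sin^2\lambda}{\sin^2\delta}<0 .
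\]
If $\Delta$ has four distinct real roots, this quadratic has two distinct roots in $(-1,1)$. So it is negative at $\cos\alpha=\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{res}]
The defining equations of $p$ and $r$ are
\[
3p=4p^3-\kappa,\qquad 4\kappa=r^3+3\kappa r^2 .
\]
The second gives $\kappa=r^3/(4-3r^2)$. Since $0<r<1$,
\[
4r^3-3r-\kappa=-\frac{12r(1-r^2)^2}{4-3r^2}<0 .
\]
The cubic $4x^3-3x-\kappa$ is non-negative on $[p,\infty)$, so $r<p$.

Multiply the second equation by $3p$, and use the first in the terms $12p\kappa$ and $3pr^3$. This gives
\begin{equation}\label{aux}
4\kappa^2+4p^3r^3=\kappa\,(16p^3-9pr^2+r^3).
\end{equation}
The resultant of $x^2+b_1x+c_1$ and $x^2+b_2x+c_2$ is $(c_1-c_2)^2+(b_1-b_2)(b_1c_2-b_2c_1)$. Hence $\Res(\Phi_1,\Phi_2)=\kappa N/(4p^4r^2)$, where
\begin{align*}
N&=\kappa p^2(4p-r)^2-r(2p^2r+\kappa)(pr^2+2\kappa)\\
&=\kappa\,(16p^4-8p^3r-3p^2r^2-pr^3)-\tfrac r2\,(4\kappa^2+4p^3r^3).
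\end{align*}
By (\ref{aux}),
\[
N=\tfrac\kappa2\,(32p^4-32p^3r-6p^2r^2+7pr^3-r^4)=\tfrac\kappa2\,(p-r)(2p+r)(4p-r)^2 ,
\]
which is positive because $0<r<p$.
\end{proof}

\end{document}
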